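\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}

\newcommand{\kk}{{\bf k}}
\newcommand{\pp}{{\bf p}}
\newcommand{\qq}{{\bf q}}
\newcommand{\lv}{{\bf l}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\title{Logarithms in the equation of state of unequal mass fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the leading non-analytic terms in the $T=0$ equation of state of
two fermion species with masses $m_\up$ and $m_\dn$ on the BCS side of a broad
Feshbach resonance. The expansion in $k_Fa_s$ has been thought to be free of
logarithms because of the Pauli principle. We show that it contains terms
$(k_Fa_s)^6\ln|k_Fa_s|$ and $(k_Fa_s)^7\ln|k_Fa_s|$, and obtain both
coefficients exactly as elementary functions of $m_\up/m_\dn$. These terms are
absent from Gaussian fluctuation theory and are present even for equal masses.
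Continued to $a_s>0$, the first reproduces Petrov's three-body recombination
rate and the second gives its leading many-body correction. We also show that,
throughout the crossover, the energy of the unpolarized gas at fixed reduced
mass is largest for equal masses.
\end{abstract}
\maketitle

The ground state energy of a Fermi gas with zero-range interactions is a
universal function of $k_Fa_s$, the Fermi momentum times the scattering length.
It is the basic quantity of the BCS-BEC crossover~\cite{review}, and it is
common to cold atoms and dilute neutron matter. When the two species have
different masses it also depends on the mass ratio. Diener and
Randeria~\cite{DR} calculated this dependence by adding Gaussian fluctuations to
mean field theory, and found good agreement with quantum Monte
Carlo~\cite{Gezerlis}. Their approximation has no small parameter, and exact
information remains scarce. On the BCS side the expansion in $k_Fa_s$ is known
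analytically to second order for unequal masses~\cite{second}, and numerically
to fourth order for equal masses~\cite{WDS}.

In this letter we ask whether this expansion is a power series at all.
There are three reasons for asking. First, in other dilute gases it is not:
three-body collisions produce a fourth-order logarithm for bosons~\cite{Wu} and
for fermions with three or more components~\cite{Efimov,HF}. For two components
that term vanishes, and it has been argued that the Pauli principle cancels
\emph{all} logarithms generated by s-wave interactions~\cite{WDS}.
Second, Pad\'e and Borel extrapolations toward unitarity~\cite{WDS} presuppose
a power series. Third, the coefficient of a logarithm can be found exactly
without evaluating the regular terms that precede it.

We find that the cancellation fails at sixth order. Define
\begin{equation}
{m\over2}={m_\up m_\dn\over m_\up+m_\dn},\qquad
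\gamma={m_\up-m_\dn\over m_\up+m_\dn},
\end{equation}
and let $x=k_Fa_s\to0^-$. The energy density of the unpolarized gas, in units
of $E_0=3nk_F^2/10m$, is
\begin{multline}
{E\over E_0}=1+\sum_{j=1}^{7}c_j(\gamma)x^j\\
+{32\,x^6\over27\pi^3}\ln{1\over|x|}\,
\sum_\pm R(\pm\gamma)\left[1+b(\pm\gamma)\,x\right]+\ldots
\label{main}
\end{multline}
The omitted terms are of order $x^8$, up to logarithms. Our main results are
Eq.~(\ref{main}) and the closed forms (\ref{R}) and (\ref{b})--(\ref{J1}) for
$R$ and $b$. We obtain the sixth-order logarithm for any polarization.

Our method is the renormalization group argument used for the fourth-order
logarithms in refs.~\cite{BN,HF}. The closest earlier results concern three
atoms in vacuum. Petrov~\cite{Petrov} solved the zero-energy three-body problem
for $a_s>0$ and obtained the recombination rate for unequal masses. We use his
observation that the three-body integral operator maps powers into powers.
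Zhang, Wang and Tan~\cite{ZWT} found an $a_s^6$ logarithm in the three-body wave
function for equal masses. They evaluated the many-body energy shift for
vanishing two-body phase shifts, where this logarithm is absent. Both works
provide independent checks on our $R$.

We start from the Hamiltonian, with $\hbar=1$ and unit volume,
\begin{equation}
H=\sum_{\kk}{k^2\over m}\left(\alpha\, n_{\kk\up}+\beta\, n_{\kk\dn}\right)
-g\int d^3r\,\psi^\dagger_\up\psi^\dagger_\dn\psi_\dn\psi_\up ,
\label{H}
\end{equation}
where
\begin{equation}
\alpha={1-\gamma\over2},\qquad \beta={1+\gamma\over2}\equiv\sin\phi .
\end{equation}
The coupling depends on the cutoff $\Lambda$ through
$1/g=\sum_{k<\Lambda}m/k^2-1/g_0$, with $g_0=4\pi a_s/m$.
We consider mass ratios below the onset of Efimov effects~\cite{thresholds},
where $a_s$ is the only interaction parameter.

Let us first locate the possible logarithms. The condensation energy is
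exponentially small in $1/|x|$ and does not enter (\ref{main}). The Fermi
surface singularities of $T=0$ perturbation theory are integrable order by
order~\cite{FT}. Since $k_F$ is the only other scale, a logarithm of $x$ must
then come from an ultraviolet divergence. Hole momenta are bounded, so these
divergences are those of few-body scattering in vacuum~\cite{HF,WDS}.

The two-body divergences are all absorbed in $g$. For a connected $N$-body
amplitude of order $a_s^j$, the overall divergence is a polynomial in the
external momenta, and its part of degree $d$ scales as $\Lambda^{j-3N+5-d}$.
Among three atoms two are identical. Antisymmetry in both the initial and the
final state requires $d\ge2$, and hence $j\ge6$. For $N\ge4$ it requires
$d\ge4$, and hence $j\ge11$. Three-body terms with $d=4$ begin at $j=8$.
Through seventh order the only new vertex for $\up\up\dn$ is therefore
\begin{equation}
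\langle\pp_1'\pp_2'\pp_3'|V_3|\pp_1\pp_2\pp_3\rangle
=W\,(\pp_1-\pp_2)\cdot(\pp_1'-\pp_2'),
\label{V3}
\end{equation}
where 1 and 2 label the $\up$ atoms. The $\dn\dn\up$ vertex follows from
$\gamma\to-\gamma$, so we need only treat $\up\up\dn$.

We subtract power divergences and define $W(Q)$ at a momentum scale $Q$.
The energy does not depend on $Q$. For $Q=k_F$ the many-body diagrams are free
of logarithms, so any logarithm resides in $W(k_F)$. Since $W\propto a_s^6$, we
need the $Q$ dependence of $W$, and the part of the energy that is linear in $W$
through first order in $a_s$.

To find $W(Q)$, consider three atoms with energy ${\cal E}$ in their center of
mass frame. Their kinetic energy is $(p_1^2+p_2^2+2\beta\,\pp_1\cdot\pp_2)/m$.
An $\up\dn$ pair with a spectator of momentum $\pp$ scatters with amplitude
$g_0/[1-a_s(p^2\cos^2\phi-m{\cal E})^{1/2}]$. Successive scatterings are joined
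by an exchange of the spectator, whose fermionic sign cancels that of the energy
denominator. Summing this series~\cite{STM} gives
${\cal T}=g_0(1-a_sL)^{-1}$, with
\begin{align}
(Lf)(\pp)&=\sqrt{p^2\cos^2\phi-m{\cal E}}\,f(\pp)
+\sum_\qq K(\pp,\qq)f(\qq),\nonumber\\
K(\pp,\qq)&={4\pi\over p^2+q^2+2\beta\,\pp\cdot\qq-m{\cal E}} .
\label{L}
\end{align}
The full amplitude is $\sum_{i,j=1}^2(-1)^{i+j}{\cal T}(\pp_i',\pp_j)$.
A term $W\,\pp\cdot\pp'$ in ${\cal T}$ thus produces exactly (\ref{V3}), while
any term independent of $\pp$ or of $\pp'$ drops out.

The sixth-order term is $g_0a_s^5L^5$. Its overall divergence comes from
$KL^3K$ with all intermediate momenta large. There we may replace $L$ by its
${\cal E}=0$ form $L_0$. In the two outer kernels we keep the term linear in
the external momentum,
\begin{equation}
K(\pp,\qq)\to f_\pp(\qq)=-8\pi\beta\,{\pp\cdot\qq\over q^4}.
\end{equation}
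Now $L_0$ is rotationally invariant and homogeneous of degree one. On p-wave
powers it acts as
$L_0\,q^{\nu-2}\hat\qq=\lambda_\nu\,q^{\nu-1}\hat\qq$, where
\begin{equation}
\lambda_\nu=\cos\phi+{1\over\pi}\int_0^\infty\!dt\int_{-1}^1\!
{t^\nu z\,dz\over1+t^2+2\beta tz}
\end{equation}
converges for $|{\rm Re}\,\nu|<2$. For $|{\rm Re}\,\nu|<1$ we may integrate
over $t$ first, using
$\int_0^\infty t^\nu dt/(1+2t\cos\vartheta+t^2)
=\pi\sin\nu\vartheta/(\sin\pi\nu\,\sin\vartheta)$.
Substituting $\beta z=\sin\theta$ and continuing to the whole strip, we get
\begin{equation}
\lambda_\nu=\cos\phi-{1\over\beta^2\sin(\pi\nu/2)}
\int_0^\phi d\theta\,\sin\theta\,\sin\nu\theta ,
\label{lambda}
\end{equation}
which is even in $\nu$.

The function $f_\pp$ has $\nu=-1$, so
$L_0^3f_\pp=\lambda_{-1}\lambda_0\lambda_1\,q^3f_\pp$. All three steps lie
inside the strip of convergence, and there are no subdivergences. The remaining
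integral is logarithmic:
\begin{equation}
\sum_\qq f_{\pp'}L_0^3f_\pp={32\over3}\,R\;\pp\cdot\pp'\int{dq\over q},
\label{moment}
\end{equation}
with
\begin{align}
R(\gamma)&=\lambda_0\lambda_1^2\sin^2\phi,\nonumber\\
\lambda_0&=\cos\phi-{2\over\pi}\,{\sin\phi-\phi\cos\phi\over\sin^2\phi},
\label{R}\\
\lambda_1&=\cos\phi-{\phi-\sin\phi\cos\phi\over2\sin^2\phi}.\nonumber
\end{align}

In the full theory this logarithm is cut off at $1/|a_s|$ rather than at
$\Lambda$. To see this, we sum all orders in the region $q>Q$. The result is
$g_0a_s^2\int d\ell\,\rho(\ell)/(1-a_s\ell)$, where
$\rho(\ell)=\langle f_{\pp'}|\delta(\ell-L_0)|f_\pp\rangle$ and $f$ is
restricted to $q>Q$. The Mellin transform diagonalizes the quadratic form of
$L_0$, with weights $\lambda_{i\tau}$ for real $\tau$. By (\ref{lambda}),
$\lambda_{i\tau}\ge\lambda_0$, which is positive for $m_\up/m_\dn<13.6$. Thus
only $\ell>0$ contributes.

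The p-wave eigenfunctions of $L_0$ vanish linearly at small $q$, so their
overlap with $f$ is independent of $Q$ when $\ell\gg Q$. Scale invariance then
requires $\rho\propto\ell^{-4}$. Its third moment (\ref{moment}) fixes
$\rho=(32/3)R\,\pp\cdot\pp'/\ell^4$. We now write
\begin{equation}
{1\over1-a_s\ell}=1+a_s\ell+a_s^2\ell^2+{a_s^3\ell^3\over1-a_s\ell}.
\label{resum}
\end{equation}
The first three terms are the convergent lower orders. The last leads to
$\int_Q^\infty d\ell/[\ell(1-a_s\ell)]$, so that
\begin{equation}
W(Q)={128\pi\over3m}\,R\,a_s^6\,\ln{1\over Q|a_s|}+{\rm const}\times{a_s^6\over m}.
\label{W}
\end{equation}
The constant affects only $c_6$ and $c_7$.

We next turn to the many-body problem. The expectation value of (\ref{V3}) in
the Fermi sea is ${1\over2}Wn_\up^2n_\dn\langle|\pp_1-\pp_2|^2\rangle
={3\over5}Wk_{F\up}^2n_\up^2n_\dn$. At any fixed polarization the leading
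$\up\up\dn$ logarithm is therefore
\begin{equation}
\delta E={128\pi\over5m}\,R(\gamma)\,a_s^6\,k_{F\up}^2n_\up^2n_\dn
\ln{1\over k_{F\up}|a_s|}.
\label{E6}
\end{equation}
Setting $n_\up=n_\dn=k_F^3/6\pi^2$ and adding the $\dn\dn\up$ term gives the
sixth-order logarithm in (\ref{main}).

At the next order we need the cross term of $V_3$ and $g_0$ in second-order
perturbation theory. The two-body interaction excites an $\up$ atom from $\kk$
to $\kk'=\kk+\qq$, and a $\dn$ atom from $\lv$ to $\lv'=\lv-\qq$. The vertex
$V_3$ undoes this excitation with an $\up$ spectator $\pp$ in the Fermi sea. Its
amplitude is
$W\sum_{p<k_F}(\kk-\pp)\cdot(\kk'-\pp)=Wn_\up(\kk\cdot\kk'+3k_F^2/5)$.
The cross term is thus
\begin{multline}
2g_0Wn_\up m\,{\cal P}\sum_{\kk,\lv,\qq}
\left(\kk\cdot\kk'+{\textstyle{3\over5}}k_F^2\right)\\
\times{n_\kk n_\lv\left[(1-n_{\kk'})(1-n_{\lv'})-1\right]
\over\alpha(k^2-k'^2)+\beta(l^2-l'^2)} .
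\label{cross}
\end{multline}
Here $n_\kk=\Theta(k_F-k)$, ${\cal P}$ is the principal value, and the $-1$
removes the vacuum loop, which is a pure power divergence. The term with four
occupation numbers is odd under the exchange of primed and unprimed momenta and
vanishes. Only $-n_{\kk'}-n_{\lv'}$ is left in the square bracket.

We set $k_F=1$ and take $\qq$ along the $z$ axis with $q=2y$. In the
$n_{\kk'}$ term we put $k_z+y=\pm(u-y)$ and $l_z=z$. In the $n_{\lv'}$ term we
put $l_z-y=\pm(u-y)$ and $k_z=-z$. In both cases $0<y<u<1$, and the transverse
momenta fill disks of area $\pi(1-u^2)$ and $\pi(1-z^2)$. The disk average of
$\kk\cdot\kk'$ is $w_1(u)$ in the first term and $w_1(z)$ in the second, where
$w_1(t)=(1+t^2)/2-2yt$. Dividing (\ref{cross}) by the Fermi sea expectation
value of $V_3$, we obtain $b\,x$ with
\begin{equation}
b(\gamma)={9\over2\pi}\left(J_0+{5\over3}J_1\right),\qquad J_i=A_i+B_i .
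\label{b}
\end{equation}
Here, with $w_0=1$,
\begin{multline}
A_i=\sum_\pm\int_0^1\!du\,(1-u^2)\int_0^u\!y\,dy\\
\times{\cal P}\!\int_{-1}^1\!dz\,{(1-z^2)\,w_i(u)\over\beta(y-z)\pm\alpha(u-y)},
\label{A}
\end{multline}
and $B_i$ is the same integral with $\alpha\leftrightarrow\beta$ and
$w_i(u)\to w_i(z)$. These integrals are elementary~\cite{integrals}, and we find
\begin{multline}
105\,J_0=48+{16\over1-\gamma^2}-{4\over\gamma^2}\Big[12\ln2\\
+\Big(35\alpha^2+14\beta^2-{\beta^4\over\alpha^2}\Big)\beta\ln\beta\\
+\Big(35\beta^2+14\alpha^2-{\alpha^4\over\beta^2}\Big)\alpha\ln\alpha\Big],
\label{J0}
\end{multline}
\begin{multline}
945\,J_1=144+160\gamma-{112\over\gamma}+{32+48\gamma\over\gamma(1-\gamma^2)}\\
-{4\over\gamma^3}\Big[(40+36\gamma+8\gamma^2)\ln2\\
+\Big(105\alpha^4+441\alpha^2\beta^2+99\beta^4-{5\beta^6\over\alpha^2}\Big)
\beta\ln\beta\\
+\Big(315\beta^4+315\alpha^2\beta^2+9\alpha^4+{\alpha^6\over\beta^2}\Big)
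\alpha\ln\alpha\Big].
\label{J1}
\end{multline}
This completes the derivation of (\ref{main}).

Let us now look at particular mass ratios. The apparent poles of (\ref{J0})
and (\ref{J1}) at $\gamma=0$ and $\gamma=\pm1$ all cancel. For equal masses
$J_0=3J_1=8(11-2\ln2)/105$. The integral $J_0$ also gives the ordinary
second-order energy, $c_2=5J_0/2\pi^2$. We thereby recover the known value
$c_2=4(11-2\ln2)/21\pi^2$~\cite{HY}, which checks the normalization of
(\ref{b}). With $\phi=\pi/6$, the logarithmic part of $E/E_0$ for the
spin-$1/2$ gas is
\begin{multline}
{16\over27\pi^3}\Big({7\sqrt3\over6}-{4\over\pi}\Big)
\Big(\sqrt3-{\pi\over3}\Big)^2\\
\times\Big[1+{8(11-2\ln2)\over15\pi}\,x\Big]x^6\ln{1\over|x|},
\label{equal}
\end{multline}
or $6.70\times10^{-3}(1+1.63\,x)\,x^6\ln(1/|x|)$.

The dependence on the mass ratio is strong. For a $^{40}$K-$^6$Li mixture, with
$m_\up/m_\dn=6.67$, the corresponding result is
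$6.0\times10^{-4}(1+1.00\,x)\,x^6\ln(1/|x|)$. This is eleven times smaller, and
it is dominated by Li-Li-K collisions. The heavy-heavy-light term is suppressed
because $R$ has a double zero at $m_\up/m_\dn=8.62$, where $\lambda_1=0$. It
vanishes again at the Efimov threshold $13.6$, where $\lambda_0=0$.

We can test $R$ against the two known three-body results. For equal masses the
scattering hypervolume of ref.~\cite{ZWT} is $D=2mW$. The $a_s^6$ term in its
logarithmic scale dependence is $(64\pi/3)\lambda_0\lambda_1^2a_s^6$, in
agreement with (\ref{W}). For unequal masses we continue to the repulsive branch
at $a_s>0$. The last term in (\ref{resum}) then has a pole, which describes an
outgoing atom and dimer, and ${\cal E}\to{\cal E}+i0^+$ adds $-i\pi$ to the
logarithm. The number of $\up\up\dn$ recombination events per unit time and
volume in the unpolarized gas is
\begin{equation}
-2\,{\rm Im}\,\delta E={512\pi^2\over3}{m_\up\over m}\,R\,a_s^6\,
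\bar\epsilon_\up\, n_\up^2n_\dn\left[1+b(\gamma)\,x\right],
\label{rate}
\end{equation}
with $\bar\epsilon_\up=3k_F^2/10m_\up$. The leading term coincides with
Petrov's formula at every mass ratio~\cite{Petrov,dictionary}, including his
coefficient $148$ for equal masses. The factor $1+b\,x$ is the first effect of
interactions in the medium. For equal masses it raises the rate by about a third
at $k_Fa_s=0.2$, so $b$ may be easier to measure in atom loss than in the energy.

Finally, one exact statement about the mass dependence holds at every
scattering length. At fixed $m$ and $a_s$ the coupling $g$ is independent of
$\gamma$, and the Hamiltonian (\ref{H}) is linear in $\gamma$. This linearity
has been used to discuss the first-order effect of a small mass
difference~\cite{linear}. It also implies that $E(\gamma)$, being a minimum of
linear functions, is concave. For $n_\up=n_\dn$, exchanging the species shows
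that $E(\gamma)$ is even. Hence
\begin{equation}
E(\gamma')\le E(\gamma)\le E(0)\qquad{\rm for}\quad|\gamma|\le|\gamma'| .
\label{concave}
\end{equation}
This holds for any cutoff and volume, and so also in the zero-range and
thermodynamic limits wherever they exist. At unitarity, the equal mass value
$E/E_0=0.372(5)$~\cite{AFMC} is therefore an upper bound for all mass ratios.
For Li-K it is stronger than the fixed-node bound of about
$0.39$~\cite{Gezerlis}.

We close with some remarks on the scope of these results. First,
Eq.~(\ref{main}) is an asymptotic expansion derived in renormalized perturbation
theory, on the same footing as the logarithms of Wu and Efimov. We have not
computed the regular coefficients $c_3,\ldots,c_7$, and at unitarity we have only
the bound (\ref{concave}). Second, $c_6$ and $c_7$ contain the constant in
(\ref{W}), which depends on three-body scattering at momenta of order
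$1/|a_s|$. No finite set of diagrams in $a_s$ therefore determines the energy
beyond fifth order. Lastly, in the BCS limit the Gaussian theory of
ref.~\cite{DR} reduces to a sum of pair ladders. These are finite once $g$ is
renormalized~\cite{Kaiser} and contain no logarithms. The terms found here come
from repeated exchange of the spectator among three atoms, which that theory
leaves out. Their small coefficients are consistent with its numerical success.

\begin{thebibliography}{99}
\bibitem{review}
S. Giorgini, L. P. Pitaevskii, and S. Stringari,
Rev. Mod. Phys. {\bf 80}, 1215 (2008).
\bibitem{DR}
R. B. Diener and M. Randeria, arXiv:0906.4300.
\bibitem{Gezerlis}
A. Gezerlis, S. Gandolfi, K. E. Schmidt, and J. Carlson,
Phys. Rev. Lett. {\bf 103}, 060403 (2009).
\bibitem{second}
E. Fratini and S. Pilati, Phys. Rev. A {\bf 90}, 023605 (2014);
P. Chankowski and J. Wojtkiewicz, arXiv:2111.14927;
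J. Pera, J. Casulleras, and J. Boronat, arXiv:2607.05328.
\bibitem{WDS}
C. Wellenhofer, C. Drischler, and A. Schwenk,
Phys. Lett. B {\bf 802}, 135247 (2020); arXiv:2102.05966.
Sec.~II\,D of the latter gives the power counting for logarithms and the
statement that they cancel for two components. Their fourth-order results are
not affected by ours.
\bibitem{Wu}
T. T. Wu, Phys. Rev. {\bf 115}, 1390 (1959).
\bibitem{Efimov}
V. N. Efimov, Phys. Lett. {\bf 15}, 49 (1965).
\bibitem{HF}
H.-W. Hammer and R. J. Furnstahl, Nucl. Phys. A {\bf 678}, 277 (2000).
\bibitem{BN}
E. Braaten and A. Nieto, Phys. Rev. B {\bf 55}, 8090 (1997).
\bibitem{Petrov}
D. S. Petrov, Phys. Rev. A {\bf 67}, 010703(R) (2003).
\bibitem{ZWT}
J. Zhang, Z. Wang, and S. Tan, arXiv:2501.05194.
\bibitem{thresholds}
The critical mass ratios are $13.6$, $13.4$ and $13.3$ for three, four and five
atoms. See ref.~\cite{Petrov};
Y. Castin, C. Mora, and L. Pricoupenko, Phys. Rev. Lett. {\bf 105}, 223201 (2010);
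B. Bazak and D. S. Petrov, Phys. Rev. Lett. {\bf 118}, 083002 (2017).
\bibitem{FT}
For short-range interactions and spherical Fermi surfaces, each order is finite
once the Fermi momentum is held fixed; see
J. Feldman and E. Trubowitz, Helv. Phys. Acta {\bf 63}, 156 (1990).
\bibitem{STM}
G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP {\bf 4}, 648 (1957).
\bibitem{integrals}
For $|t|<1$ one has ${\cal P}\int_{-1}^1z^ndz/(t-z)=\sum_j2t^j/(j-n)$, summed
over $j\ge0$ with $j-n$ odd. Put $y=uv$ and
$Y_n^j=\sum_\pm\int_0^1v^n[v\pm r(1-v)]^jdv$.
Integrating over $u$ gives, with sums over odd $j\ge1$,
\begin{align*}
\beta A_0&=-8\sum_j{Y_1^j\over(j-2)j(j+3)(j+5)},\\
\beta A_1&=-8\sum_j{Y_1^j/(j+3)-2Y_2^j/(j+5)\over(j-2)j(j+7)},\\
\alpha B_1&=-8\sum_j{Y_1^j/j-2Y_2^{j-1}/(j-2)\over(j-4)(j+3)(j+5)}.
\end{align*}
Here $r=\alpha/\beta$ in $A_i$ and $r=\beta/\alpha$ in $B_i$, and
$B_0(\gamma)=A_0(-\gamma)$. With $c=\pm r$ and $h=1-c$,
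\begin{align*}
(j+1)Y_1^j&=\sum_\pm\Big[{1\over h}-{1-c^{j+2}\over(j+2)h^2}\Big],\\
(j+1)Y_2^j&=\sum_\pm\Big[{1\over h}-{2\over(j+2)h^2}
+{2(1-c^{j+3})\over(j+2)(j+3)h^3}\Big].
\end{align*}
Partial fractions in $j$ reduce every sum to
$\sum_jr^j/j={1\over2}\ln[(1+r)/(1-r)]$ and
$\sum_jr^{j+1}/(j+1)=-{1\over2}\ln(1-r^2)$, plus finitely many powers of $r$.
For $r>1$ the principal value is the real part of the analytic continuation.
The terms in $\ln|\gamma|$ cancel between $A_i$ and $B_i$, leaving
(\ref{J0}) and (\ref{J1}).
\bibitem{HY}
K. Huang and C. N. Yang, Phys. Rev. {\bf 105}, 767 (1957);
T. D. Lee and C. N. Yang, Phys. Rev. {\bf 105}, 1119 (1957).
\bibitem{dictionary}
In Eqs.~(11) and (12) of ref.~\cite{Petrov}, substitute
$\varepsilon=1/ma_s^2$, $\theta=\pi/4+\phi/2$, $\lambda(1)=-\tan\phi$,
$\lambda(0)=4\lambda_1/(\pi\cos\phi)$ and
$\lambda(-1)=\pi\lambda_0/(2\cos\phi)$.
\bibitem{linear}
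J. Carlson, S. Gandolfi, and A. Gezerlis, arXiv:1210.6659;
J. Braun, J. E. Drut, and D. Roscher, Phys. Rev. Lett. {\bf 114}, 050404 (2015).
\bibitem{AFMC}
J. Carlson, S. Gandolfi, K. E. Schmidt, and S. Zhang,
Phys. Rev. A {\bf 84}, 061602(R) (2011).
\bibitem{Kaiser}
N. Kaiser, Nucl. Phys. A {\bf 860}, 41 (2011).
\end{thebibliography}
\end{document}
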